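\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\p}{\partial}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HW}{HW}
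\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Volume growth via Lefschetz thimbles]{Volume growth via Lefschetz thimbles in Milnor fibers and Weinstein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on the Milnor fiber of every weighted homogeneous isolated singularity, the minimum of the half dimensional slow volume growth over the component of a nonzero power of a fibered twist equals one. This removes all restrictions on the exponents and on the dimension from a theorem of Kim and Kwon on Brieskorn singularities. More generally, the result holds for every Weinstein domain with periodic Reeb flow and nonzero rational symplectic cohomology. The proof rests on a criterion for linear growth under autoequivalences, which we apply to Lefschetz thimbles.
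\end{abstract}

\maketitle

\section{Introduction}

To a tuple $\mathbf a=(a_0,\dots,a_n)$ of positive integers one associates the \emph{Brieskorn polynomial} $f(\mathbf z)=z_0^{a_0}+\dots+z_n^{a_n}$ and its \emph{Milnor fiber}
$$
V(\mathbf a)=f^{-1}(1)\subset\C^{n+1},
$$
which we regard as a completed Liouville domain of dimension $2n$. The weighted circle action on $\C^{n+1}$ induces a periodic Reeb flow on the contact boundary. Cutting off this flow in a collar gives a compactly supported symplectomorphism $\vartheta\in\Symp^c(V(\mathbf a))$, the \emph{fibered twist}. The same construction applies to weighted homogeneous polynomials, and to any Liouville domain with periodic Reeb flow. Seidel \cite[Section~4c]{Se00} proved that the class $[\vartheta]\in\pi_0(\Symp^c(V(\mathbf a)))$ has infinite order when $f$ is singular and $\sum_j 1/a_j\neq1$.

A finer question is how complicated the maps in this class have to be. For a compactly supported diffeomorphism $\varphi$, the \emph{$n$-dimensional slow volume growth} is
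$$
s_n(\varphi)=\sup_{\Delta}\,\liminf_{m\to\infty}\frac{\log\vol(\varphi^m(\Delta))}{\log m},
$$
where $\Delta$ runs over embedded $n$-cubes and the volume refers to any fixed Riemannian metric. Frauenfelder--Schlenk \cite{FS05} proved that $s_n\geq1$ on the components of nonzero powers of twists on certain cotangent bundles, including $T^*S^n=V(2,\dots,2)$. Kim--Kwon--Lee \cite{KKL18} obtained this bound for Milnor fibers of type $A_k$ and for some complements of real symplectic hypersurfaces by computing wrapped Floer homology. Using a Smith inequality, Kim--Kwon \cite[Theorem~1.1]{KK23} extended it to those Brieskorn singularities with $n\geq3$ for which at least three exponents equal $2$ and at most one is odd. To our knowledge this is the most general earlier Floer theoretic bound of this kind for Milnor fibers.

Our first result settles the question for all exponents and in all dimensions.

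\begin{theorem}\label{thm:milnor}
Let $n\geq1$ and $a_j\geq2$ for all $j$. Then for every $k\neq0$,
$$
\min\big\{s_n(\varphi)\;\big|\;[\varphi]=[\vartheta^k]\in\pi_0(\Symp^c(V(\mathbf a)))\big\}=1.
$$
The same holds for the Milnor fiber of every weighted homogeneous polynomial on $\C^{n+1}$ with an isolated critical point at the origin.
\end{theorem}

The condition $a_j\geq2$ is necessary, since $[\vartheta]$ is trivial otherwise; see Remark~\ref{rem:smooth}. Among the cases outside the scope of \cite{KK23} are the Milnor fibers $V(2,3,5)$ and $V(2,2,2,3,5)$, which bound the Poincar\'e sphere and Milnor's exotic $7$-sphere, and all $V(\mathbf a)$ whose exponents are odd.

In fact, singularities play almost no role. Call a connected Liouville domain \emph{of Weinstein type} if it is Liouville homotopic to a Weinstein domain. We write $\hW$ for the completion of $W$ and $\SH^*(W;\K)$ for its symplectic cohomology.

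\begin{theorem}\label{thm:main}
Let $W$ be a domain of Weinstein type of dimension $2n\geq2$ with periodic Reeb flow on its boundary. Assume that
\begin{itemize}
\item $\SH^*(W;\Q)\neq0$, or
\item $c_1(W)=0$ and $\SH^*(W;\K)\neq0$ for some field $\K$.
\end{itemize}
Then for every compact set $C\subset\hW$ there are an embedded Lagrangian cube $\Delta$ and a constant $c>0$ such that
\begin{equation}\label{eq:main}
\vol(\psi(\Delta))\geq c|m|
\end{equation}
for all $m\in\Z$ and all $\psi\in[\vartheta^m]$ supported in $C$. In particular, $s_n(\varphi)\geq1$ whenever $[\varphi^j]=[\vartheta^k]$ for some $j\geq1$ and $k\neq0$.
\end{theorem}

The ball shows that the assumption on $\SH^*$ cannot be dropped. The last assertion covers roots of fibered twists, such as the symplectic monodromy of a weighted homogeneous singularity. When $\SH^*(W;\Q)\neq0$, our proof also allows the periodic Reeb flow to be replaced by any positive loop of contactomorphisms.

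As in \cite{FS05,KKL18,KK23}, volume is estimated by counting Lagrangian intersections. The general criterion \cite[Theorem~1.2]{KK23} \emph{assumes} a Lagrangian whose filtered wrapped Floer homology grows linearly. We prove that linear growth of Floer homology is automatic.

\begin{theorem}\label{thm:floer}
Let $W$ be as in Theorem~\ref{thm:main} with $n\geq2$. Then there are Lagrangian planes $K_1,\dots,K_N$ and $L$ in $\hW$, with each $K_i$ disjoint from $L$ at infinity, and a coefficient field such that
$$
\liminf_{|m|\to\infty}\frac1{|m|}\sum_{i=1}^N\dim\HF^*(K_i,\vartheta^m(L))>0.
$$
\end{theorem}

The closest general result is the theorem of Ganatra \cite{Ga21} that the wrapped Fukaya category of a Weinstein manifold is either zero or not proper. It shows that such Floer ranks are unbounded, but it gives no rate, and a bound on $s_n$ depends on the rate.

We obtain the rate without computing any Floer differential. Choose a Lefschetz fibration on $W$ and let $\vartheta$ act on its Fukaya--Seidel category. Continuation maps arrange the iterates of a thimble into a tower, and testing this tower against all thimbles gives a barcode. The ghost lemma shows that every interval of length comparable to $\ell$ contains an endpoint of a bar longer than $\ell$. This alone does not give linear growth. In characteristic zero, however, the successive cones of the tower are glued by exponential polynomials in the number of iterations. The barcode therefore has a translation invariant generic pattern, in which the number of long bars per step is an \emph{integer}. By the ghost lemma this integer is positive, and semicontinuity finishes the proof.

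Several ingredients have been used elsewhere. The Fukaya--Seidel category serves as a proper model for growth questions in C\^ot\'e--Kartal \cite{CK21} and in Bae--Lee \cite{BL22}, who combine it with a Crofton inequality to study exponential growth; see also \cite{KK26} for recent results in the exponential regime. The ghost lemma is a standard tool in Rouquier's dimension theory \cite{Ro08}, and that theory was applied to wrapped Fukaya categories by Bai--C\^ot\'e \cite{BC21}. Controlling Floer ranks by interpolating the iterates of a functor, in the spirit of the Skolem--Mahler--Lech theorem, is an idea of Kartal \cite{Ka20}, who treats symplectomorphisms isotopic to the identity.

\begin{remark}
We do not treat Liouville domains which are not of Weinstein type, nor domains with $c_1(W)\neq0$ whose symplectic cohomology survives only in positive characteristic. We also make no claim that $[\vartheta]$ is trivial whenever $\SH^*(W)$ vanishes. None of this affects Theorem~\ref{thm:milnor}.
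\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:algebra} is purely algebraic and proves the growth criterion, Theorem~\ref{thm:algebra}. Section~\ref{sec:thimbles} recalls the results on partially wrapped Fukaya categories that we use and establishes two properties of Lefschetz thimbles. In Section~\ref{sec:growth} we prove Theorem~\ref{thm:floer}, and in Section~\ref{sec:volume} we deduce Theorems~\ref{thm:main} and~\ref{thm:milnor}.

\section{Growth rate via ghost maps}\label{sec:algebra}

\subsection{A criterion for linear growth}

We use the language of \cite[Part~I]{Se08}. Let $\cA$ be a triangulated $A_\infty$-category over a field $\K$, graded by $\Z_2$ or by $\Z$, and let $\cT=H^0(\cA)$. We write $\Hom^*(Y,Y')$ for the total cohomology of a morphism complex and assume that it is always finite dimensional. We also assume that $\cT$ has a \emph{full exceptional collection} $E_1,\dots,E_N$. This means that these objects generate $\cT$, that $\Hom^*(E_i,E_i)=\K$, and that $\Hom^*(E_i,E_j)=0$ for $i>j$. Put $G=E_1\oplus\dots\oplus E_N$.

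Let $\Phi\colon\cA\to\cA$ be an $A_\infty$-quasi-equivalence. Let $D_1,\dots,D_r$ be objects, and denote by $\cD\subset\cT$ the triangulated subcategory they generate. Finally, let $t\colon T\to\Phi T$ be a morphism in $\cT$. We impose the following conditions.
\begin{itemize}
\item[(A1)] The cone of $t$ lies in $\cD$, and there is $\mu\in\Z$ with $\Phi D_i\cong D_i[\mu]$ for all $i$.
\item[(A2)] $T$ is not a direct summand of an object of $\cD$.
\item[(A3)] $t\circ f=0$ for every morphism $f\colon\Phi T\to T$.
\end{itemize}

\begin{theorem}\label{thm:algebra}
Assume \textup{(A1)--(A3)}. Suppose either that $\K$ has characteristic zero and $\mu=0$, or that $\cA$ is $\Z$-graded and $\mu\neq0$. Then
$$
\liminf_{|m|\to\infty}\frac{\dim\Hom^*(G,\Phi^mT)}{|m|}>0.
$$
\end{theorem}

For $m\in\Z$ put $T_m=\Phi^mT$. The morphisms $\Phi^m(t)$ form a tower $\cdots\to T_m\to T_{m+1}\to\cdots$. For $a\leq b$ let $t_{a,b}\colon T_a\to T_b$ be the composite, and let $Q_{a,b}$ be its cone. By (A1) we have $\Phi\cD=\cD$, so $Q_{a,b}\in\cD$ by the octahedral axiom. Moreover $\Phi^mQ_{a,b}\cong Q_{a+m,b+m}$. Since $\Phi$ is an equivalence, (A2) and (A3) hold for every $t_{m,m+1}\colon T_m\to T_{m+1}$. Define
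$$
V_m=\Hom^*(G,T_m),\qquad w(a,b)=\dim\Hom^*(G,Q_{a,b}).
$$
There is an exact sequence
\begin{equation}\label{eq:ses}
0\to\coker(V_a\to V_b)\to\Hom^*(G,Q_{a,b})\to\ker(V_a\to V_b)[1]\to0,
\end{equation}
and hence
\begin{equation}\label{eq:wV}
|\dim V_a-\dim V_b|\leq w(a,b)\leq\dim V_a+\dim V_b.
\end{equation}

The object $Q_{0,1}$ is an iterated extension of finitely many objects $D_{i_p}[\sigma_p]$, so $Q_{m,m+1}$ is an iterated extension of the $D_{i_p}[\sigma_p+m\mu]$. Thus there is an integer $C_0\geq0$ with
\begin{equation}\label{eq:step}
w(m,m+1)\leq C_0\quad\text{for all }m,
\end{equation}
and such that, in the $\Z$-graded case,
\begin{equation}\label{eq:degree}
\Hom^j(G,Q_{m,m+1})=0\quad\text{unless }|j+m\mu|\leq C_0.
\end{equation}

In each degree, the persistence module $(V_m)_{m\in\Z}$ is a direct sum of interval modules \cite{CB15}. We record a summand as a \emph{bar}, that is, an open interval with endpoints in $(\frac12+\Z)\cup\{\pm\infty\}$. The bars containing $m$ index a basis of $V_m$. By \eqref{eq:ses},
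\begin{equation}\label{eq:count}
w(a,b)=\#\{\text{bars with exactly one endpoint in }(a,b)\}.
\end{equation}

\subsection{Long bars}

A morphism in $\cT$ is a \emph{ghost} if $\Hom^*(G,-)$ sends it to zero. We use the ghost lemma (see \cite{Ro08}) in the following form: \emph{a composite of $N$ ghosts vanishes.} Indeed, every object $Y$ has an $N$-step filtration whose subquotients are finite sums of shifts of the $E_i$. A morphism out of $Y$, followed by a ghost, vanishes on the first step of this filtration and so factors through the quotient. The claim follows by induction on the number of steps.

\begin{lemma}\label{lem:long}
For all integers $\ell\geq1$ and $a$, some bar of length greater than $\ell$, possibly infinite, has an endpoint in $(a,a+4N\ell+1)$.
\end{lemma}

\begin{proof}
Put $M=2N\ell$ and $b=a+M+1$. Suppose that every bar with an endpoint in $(a,b+M)$ has length at most $\ell$. For $0\leq i\leq2N$ let $a_i=a+i\ell$, $b_i=b+i\ell$ and $Q_i=Q_{a_i,b_i}$. Complete the pair $(t_{a_i,a_{i+1}},t_{b_i,b_{i+1}})$ to a morphism of exact triangles with third component $q_i\colon Q_i\to Q_{i+1}$.

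The cokernel of $V_{a_i}\to V_{b_i}$ is spanned by the bars which contain $b_i$ and begin in $(a_i,b_i)$. These have length at most $\ell$, so they do not contain $b_{i+1}$. The kernel is spanned by the bars which contain $a_i$ and end in $(a_i,b_i)$, and these do not contain $a_{i+1}$. Hence $q_i$ induces zero on both outer terms of \eqref{eq:ses}, and $q_{i+1}\circ q_i$ is a ghost. By the ghost lemma, $q_{2N-1}\circ\dots\circ q_0=0$.

Precomposing with $T_b\to Q_0$, we find that the composite
$$
T_b\xrightarrow{\ t_{b,b+M}\ }T_{b+M}\longrightarrow Q_{2N}=Q_{b-1,b+M}
$$
vanishes. So there is $f\colon T_b\to T_{b-1}$ with
$$
t_{b,b+M}=t_{b-1,b+M}\circ f=t_{b,b+M}\circ(t_{b-1,b}\circ f).
$$
The right-hand side is zero by (A3). Then $T_{b+M}$ is a direct summand of $Q_{b,b+M}\in\cD$, which contradicts (A2).
\end{proof}

\subsection{Generic iterates}

The next lemma is the only place where characteristic zero is used.

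\begin{lemma}\label{lem:generic}
Suppose that $\K$ has characteristic zero and $\mu=0$. There is an integer $e\geq1$ such that, for any finitely many objects $Y_1,\dots,Y_s$ of $\cD$, the functions
$$
\Z\ni m\longmapsto\dim\Hom^*(G,\Phi^{em}Y_i),\qquad 1\leq i\leq s,
$$
attain their minima at a common integer.
\end{lemma}

\begin{proof}
\textbf{Step 1}: \emph{A minimal model.} We may assume that the $D_i$ are pairwise non-isomorphic. Let $\cC$ be a minimal model of the full subcategory of $\cA$ with objects $G,D_1,\dots,D_r$. Its morphism spaces are finite dimensional. It comes with a cohomologically full and faithful functor $\iota\colon\cC\to\cA$, which extends to twisted complexes. Let $\cB\subset\cC$ be the full subcategory on the $D_i$.

The functor $\iota$ is a quasi-equivalence from $\cB$ to the full subcategory of $\cA$ of objects isomorphic to some $D_i$, and $\Phi$ preserves this subcategory. Quasi-equivalences are invertible up to isomorphism \cite[Theorem~2.9]{Se08}. We thus obtain an $A_\infty$-functor $\cF\colon\cB\to\cB$ which fixes every object and satisfies $\iota\cF\cong\Phi\iota$. Write $\cF_1,\cF_2,\dots$ for its components. Since $\cB$ is minimal, $\cF_1$ is bijective, and so $\cF$ has a strict inverse.

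The eigenvalues of $\cF_1$ generate a finitely generated subgroup of $\overline\K{}^\times$. Let $e$ be the order of its torsion subgroup. After replacing $\Phi$ and $\cF$ by their $e$-th iterates, the eigenvalues of $\cF_1$ lie in a finitely generated \emph{torsion-free} group $\Gamma\subset\overline\K{}^\times$.

\textbf{Step 2}: \emph{Exponential polynomials.} Let $R$ be the $\overline\K$-algebra of functions on $\Z$ spanned by the functions $m\mapsto m^j\gamma^m$ with $j\geq0$ and $\gamma\in\Gamma$. In characteristic zero these functions are linearly independent. Hence $R\cong\overline\K[x][\Gamma]$ is an integral domain. By the theory of linear recurrences, $R$ consists exactly of the functions annihilated by $\chi(S)$ for some monic polynomial $\chi$ with all roots in $\Gamma$, where $S$ is the shift operator.

Let $U$ be a morphism space of $\cB$, and suppose that $u\colon\Z\to U$ satisfies $(S-\cF_1)u\in R\otimes U$. We claim that $u\in R\otimes U$. Indeed, applying the adjugate matrix of $S-\cF_1$ gives $\chi(S)u\in R\otimes U$, where $\chi$ is the characteristic polynomial of $\cF_1$ on $U$. The claim follows from the above description of $R$.

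\textbf{Step 3}: \emph{Iterating a twisted complex.} Every $Y\in\cD$ is isomorphic to the image under $\iota$ of a twisted complex $(Z,\delta)$ over $\cB$. Here $Z$ is a finite sum of shifts of the $D_i$, and $\delta=(\delta^{pq})_{p>q}$ is strictly triangular. For every $m\in\Z$, the object $\Phi^mY$ is then represented by $(Z,\delta_m)$, where $\delta_0=\delta$ and
$$
\delta_{m+1}=\sum_{d\geq1}\cF_d(\delta_m,\dots,\delta_m);
$$
see \cite[Section~3m]{Se08}. Thus $\delta^{pq}_{m+1}-\cF_1(\delta^{pq}_m)$ is a polynomial, independent of $m$, in the entries $\delta_m^{p'q'}$ with $p'-q'<p-q$. By Step 2 and induction on $p-q$, all coordinates of $\delta_m$ belong to $R$ as functions of $m$.

The complex $\hom_{\Tw\cC}(G,(Z,\delta_m))$ has a finite dimensional underlying space $P$ which does not depend on $m$. Its differential $\p_m$ is polynomial in $\delta_m$, so it is a matrix with entries in $R$. We have
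$$
\dim\Hom^*(G,\Phi^mY)=\dim P-2\rk\p_m.
$$
Choose a minor of this matrix of maximal size among those which are nonzero in $R$, the empty minor being $1$. The dimension is minimal at every $m$ where this minor does not vanish. Do this for each $Y_i$. Since $R$ is an integral domain, the product of the $s$ chosen minors is nonzero at some integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
\textbf{Case 1.} \emph{$\cA$ is $\Z$-graded and $\mu\neq0$.} By \eqref{eq:ses} and \eqref{eq:degree}, a bar of degree $j$ can have the endpoint $m+\frac12$ only if $|j+m\mu|\leq C_0+1$. Hence every finite bar has length at most $\ell:=2C_0+2$. For this $\ell$, the bars given by Lemma~\ref{lem:long} have exactly one finite endpoint. By \eqref{eq:count},
$$
w(a,b)\geq\left\lfloor\frac{b-a}{4N\ell+1}\right\rfloor .
$$
The assertion follows from \eqref{eq:wV} with $a=0$ or $b=0$.

\textbf{Case 2.} \emph{$\K$ has characteristic zero and $\mu=0$.} Let $e$ be as in Lemma~\ref{lem:generic}. By \eqref{eq:wV} and \eqref{eq:step}, it suffices to consider $m$ divisible by $e$. The pair $(\Phi^e,t_{0,e})$ again satisfies (A1)--(A3); for (A3), write $t_{0,e}\circ f=t_{e-1,e}\circ(t_{0,e-1}\circ f)$. So we may assume that $e=1$. For $j\geq0$ define
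$$
\overline w(j)=\min_{a\in\Z}w(a,a+j).
$$
Given $M\geq1$, apply Lemma~\ref{lem:generic} to the objects $Q_{x,y}$ with $0\leq x\leq y\leq M$. We obtain an integer $a$, depending on $M$, such that
\begin{equation}\label{eq:window}
w(x,y)=\overline w(y-x)\quad\text{whenever }a\leq x\leq y\leq a+M.
\end{equation}

For integers $x<y$ let $\nu(x,y)$ be the multiplicity of the bar $(x+\frac12,y+\frac12)$. Then
$$
2\nu(x,y)=w(x,y)+w(x+1,y+1)-w(x+1,y)-w(x,y+1).
$$
Indeed, a bar with indicator function $\beta$ contributes $\beta(x)+\beta(y)-2\beta(x)\beta(y)$ to $w(x,y)$, so it contributes $2(\beta(x+1)-\beta(x))(\beta(y)-\beta(y+1))$ to the right-hand side. If both $x+\frac12$ and $y+\frac12$ lie in $(a,a+M)$, and $j=y-x$, then \eqref{eq:window} gives
\begin{equation}\label{eq:concave}
2\nu(x,y)=2\overline w(j)-\overline w(j-1)-\overline w(j+1).
\end{equation}
Since $M$ is arbitrary, $\overline w$ is concave. As $\overline w\geq0$, the increments $\overline w(j+1)-\overline w(j)$ form a non-increasing sequence of nonnegative integers.

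Suppose that some increment vanishes. Then there are $\ell\geq1$ and $w_0$ with $\overline w(j)=w_0$ for all $j\geq\ell$. Take $M=(w_0+1)(4N\ell+1)$ and choose $a$ as in \eqref{eq:window}. By \eqref{eq:concave}, no bar of length greater than $\ell$ has both endpoints in $(a,a+M)$. By \eqref{eq:count}, only $w_0$ bars have exactly one endpoint there. So bars of length greater than $\ell$ have at most $w_0$ endpoints in $(a,a+M)$. But Lemma~\ref{lem:long} provides at least $w_0+1$ such endpoints, a contradiction.

Therefore all increments are at least $1$, and $\overline w(j)\geq j$. By \eqref{eq:wV} we conclude that $\dim V_m\geq|m|-\dim V_0$ for all $m\in\Z$.
\end{proof}

\section{Lefschetz thimbles in Weinstein manifolds}\label{sec:thimbles}

In this section $W$ is of Weinstein type and has dimension $2n\geq4$. Since $W$ has the homotopy type of a complex of dimension at most $n$, the boundary $\p W$ is connected and $\Ho^1_c(\hW;\R)\cong\Ho_{2n-1}(W;\R)=0$. Hence compactly supported symplectomorphisms are exact, and compactly supported symplectic isotopies are generated by compactly supported Hamiltonians.

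\subsection{Partially wrapped Fukaya categories}

Lagrangians in $\hW$ are assumed to be exact, cylindrical at infinity, oriented and spin. We write $\p_\infty L\subset\p W$ for the Legendrian boundary of $L$. A \emph{plane} is the completion of a Lagrangian disk with Legendrian boundary. Floer cohomology has coefficients in a field $\K$ and is $\Z_2$-graded. If $c_1(W)=0$, we may instead fix a trivialization of the canonical bundle, use graded Lagrangians, and obtain $\Z$-gradings.

When $L$ and $L'$ are disjoint at infinity, the Floer cohomology $\HF^*(L,L')$ is finite dimensional and invariant under compactly supported Hamiltonian isotopies. If they are transverse, its dimension is at most $|L\cap L'|$. An isotopy $L_s$ is \emph{positive} if the contact form is positive on the velocity of $\p_\infty L_s$.

For a closed set $\ff\subset\p W$, called a stop, Ganatra--Pardon--Shende define an $A_\infty$-category $\cW(\hW,\ff)$ whose objects are the Lagrangians avoiding $\ff$ at infinity. We denote its cohomology by $\HW^*_\ff$. For $\ff=\emptyset$ it is the wrapped Fukaya category $\cW(\hW)$. We use the following results from \cite[Section~3]{GPS20} and \cite[Sections~1 and~2]{GPS24}, for $\ff$ the core of a generic Weinstein hypersurface.

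\begin{itemize}
\item[(W1)] There are natural maps $\HF^*(L,L')\to\HW^*_\ff(L,L')$, compatible with products. Lagrangians which are isotopic through Lagrangians avoiding $\ff$ are isomorphic.
\item[(W2)] Let $L_s$, $s\geq0$, be a positive isotopy avoiding $\ff$ such that $\p_\infty L_s$ is eventually disjoint from any given compact subset of $\p W\setminus\ff$. Then
$$\HW^*_\ff(L_0,L')=\varinjlim_s\HF^*(L_s,L').$$
The map $\HF^*(L_s,L')\to\HF^*(L_{s'},L')$ is an isomorphism if the isotopy stays disjoint from $L'$ at infinity between the times $s$ and $s'$.
\item[(W3)] Let $L_0$ and $L_1$ be objects which are disjoint at infinity. A positive isotopy from $L_0$ to $L_1$, which may cross $\ff$, defines a continuation element in $\HF^0(L_1,L_0)$. The cone of the induced morphism $L_1\to L_0$ in $\cW(\hW,\ff)$ is an iterated extension of finitely many shifted linking disks of $\ff$.
\item[(W4)] Linking disks can be placed outside any given compact subset of $\hW$. The natural functor $\cW(\hW,\ff)\to\cW(\hW)$ sends them to zero.
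\end{itemize}

Here (W3) is the wrapping exact triangle \cite[Theorem~1.10]{GPS24}, applied to each of the finitely many crossings of a generic positive isotopy. By naturality of the construction, a compactly supported symplectomorphism $\psi$ induces a quasi-equivalence of $\cW(\hW,\ff)$ which sends $L$ to $\psi(L)$; compare \cite[Section~2]{BL22}. Finally, the open-closed map from the Hochschild homology of $\cW(\hW)$ to $\SH^*(W)$ is an isomorphism \cite{CDGG24,Ga13}, and the closed-open map is unital. This gives:

\begin{itemize}
\item[(W5)] $\SH^*(W;\K)\neq0$ if and only if $\cW(\hW)$ has a nonzero object over $\K$.
\end{itemize}

\subsection{Thimbles}

By Giroux--Pardon \cite[Theorem~1.10]{GP17}, the domain $W$ is deformation equivalent to the total space of a Lefschetz fibration over the disk with Weinstein fiber $(F,\lambda_F)$. Such a deformation induces an exact symplectomorphism of the completions which is cylindrical at infinity (see \cite[Section~11.2]{CE12}), and we use it to identify them.

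The boundary $\p W$ is then an open book with page $F$. A page has a neighborhood of the form $(F\times[-\epsilon,\epsilon],dz+\lambda_F)$, and we take the stop
$$
\ff=\operatorname{core}(F)\times\{0\}.
$$
A basis of Lefschetz thimbles consists of pairwise disjoint planes $E_1,\dots,E_N$, whose boundaries are Legendrian lifts of the vanishing cycles near distinct pages. Shrink the vanishing cycles by the Liouville flow of $F$ and slide their lifts through the pages. In this way we arrange that $\p_\infty E_i\subset F\times I_i$, where $I_1<\dots<I_N$ are disjoint intervals in $(-\epsilon,-\epsilon/2)$, and that $\p_\infty E_i$ projects injectively to $F$.

The thimbles generate $\cA:=\Tw\cW(\hW,\ff)$; this is the generation theorem for Fukaya--Seidel categories in \cite{GPS24}. The following lemma is well known. We include the argument because we need the uniformity in $L'$.

\begin{lemma}\label{lem:thimbles}
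Let $\Lambda\subset\p W\setminus\ff$ be compact. There are planes $K_i$, isotopic to $E_i$ away from $\ff$ and with $\p_\infty K_i\cap\Lambda=\emptyset$, such that
\begin{equation}\label{eq:finitewrap}
\HF^*(K_i,L')\longrightarrow\HW^*_\ff(K_i,L')
\end{equation}
is an isomorphism for every $L'$ with $\p_\infty L'\subset\Lambda$. Moreover, $\cA$ has finite dimensional cohomological morphism spaces, and $E_1,\dots,E_N$ is a full exceptional collection.
\end{lemma}

\begin{proof}
Move $\p_\infty E_i$ first by translating it by $\epsilon/2$ in the $z$-direction, and then by the flow of the contact vector field $-Z_F-z\p_z$, where $Z_F$ is the Liouville field of $F$. The contact form takes the value $-z>0$ on this field. So the isotopy is positive, avoids $\ff$, and eventually lies in any given neighborhood of $\ff$. Extend it to an isotopy $E_i^s$ of $E_i$. There is $s_0$ such that $\p_\infty E_i^s$ is disjoint from $\Lambda$ for all $s\geq s_0$. By (W2), the planes $K_i=E_i^{s_0}$ satisfy the first assertion. Finite dimensionality follows because the thimbles generate.

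For $s>0$ and $j\leq i$, the Legendrian $\p_\infty E_i^s$ never meets $\p_\infty E_j$. Indeed, $z$ increases along the isotopy, $\p_\infty E_i$ projects injectively to $F$, and after the translation we have $z>-\epsilon/2$. By (W2), $\HW^*_\ff(E_i,E_j)=\HF^*(E_i,E_j)=0$ for $j<i$. Likewise $\HW^*_\ff(E_i,E_i)$ is the Floer cohomology of a small positive pushoff of $E_i$ with $E_i$, which is $\Ho^*(E_i)=\K$.
\end{proof}

The next lemma will provide condition (A3). It reflects the vanishing of the map $\Ho^*_c(\R^n)\to\Ho^*(\R^n)$, the phenomenon behind Ritter's degeneracy theorem \cite[Theorem~13.3]{Ri13} and its use in \cite{Ga21}.

\begin{lemma}\label{lem:pushoff}
Let $L$ be one of the thimbles. There is a plane $K'$, isotopic to $L$ away from $\ff$ and disjoint from $L$ at infinity, with the following property. If $\p_\infty L'=\p_\infty L$ and $t\colon L'\to K'$ is the image of a class in $\HF^0(L',K')$, then $t\circ f=0$ for every morphism $f\colon K'\to L'$ in $H^0(\cA)$.
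\end{lemma}

\begin{proof}
Say $L=E_i$. Let $K=K_i$ be given by Lemma~\ref{lem:thimbles} for $\Lambda=\p_\infty L$. Identify $K$ with $\R^n$ so that the Liouville coordinate equals $|q|$ outside a compact set. Extend the coordinate function $q_1$ to a Hamiltonian on $\hW$ which is homogeneous of degree one at infinity. Since $dq_1\neq0$, its vector field is nowhere tangent to $K$, and the induced contact vector field is nowhere tangent to $\p_\infty K$. Flowing for a short time, we obtain a plane $K'$ which is disjoint from $K$, also at infinity. During this short isotopy the boundary avoids $\ff\cup\Lambda$.

Since $K\cong K'$, it suffices to show that $t\circ f=0$ for every $f\colon K\to L'$. By \eqref{eq:finitewrap}, such an $f$ comes from $\HF^*(K,L')$. By (W1), the composite $t\circ f$ then comes from $\HF^*(K,K')=0$.
\end{proof}

\section{Volume growth of fibered twists}

\subsection{Fibered twists}\label{sec:twists}

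Let $(W,\lambda)$ be a Liouville domain and $\alpha=\lambda|_{\p W}$. A \emph{positive loop} is a $1$-periodic family $\gamma_s$ of contactomorphisms of $\p W$ with $\gamma_0=\id$ whose contact Hamiltonian $h_s$ is positive. Choose a $1$-periodic Hamiltonian $H_s$ on $\hW$ which agrees with $rh_s$, up to a constant, for large values of the Liouville coordinate $r$. Its flow $\phi_H^s$ covers $\gamma_s$ at infinity. The \emph{twist} $\vartheta=\phi_H^1$ is compactly supported, and $\phi_H^m=\vartheta^m$ for $m\in\Z$. The possible choices of $H$ form a convex set, so $[\vartheta]\in\pi_0(\Symp^c(\hW))$ depends only on the loop.

If the Reeb flow $\phi_\alpha^s$ has period $P$, then $\gamma_s=\phi_\alpha^{Ps}$ is a positive loop. The fibered twist is obtained by taking $H=h(r)$, where $h$ vanishes for $r\leq1-\epsilon$ and $h'=P$ for $r\geq1$. It is the identity away from $\{r\geq1-\epsilon\}$, and on this set it is given by
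\begin{equation}\label{eq:model}
\vartheta(r,y)=\big(r,\phi_\alpha^{h'(r)}(y)\big).
\end{equation}
The opposite sign convention replaces $\vartheta$ by $\vartheta^{-1}$ and does not affect our statements.

Suppose that $c_1(W)=0$ and that $\p W$ is connected. Lift the isotopy $\phi_H^s$ to graded symplectomorphisms in the sense of \cite{Se00}, starting at the identity. Near infinity, the resulting lift of $\vartheta$ is the shift by an integer, which we call the \emph{index} of the loop. For a periodic Reeb flow it is, up to sign, the mean index of the orbits of period $P$. The following is a standard application of equivariant symplectic homology. It is needed only for the second alternative in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:indexzero}
If $c_1(W)=0$ and the Reeb flow is periodic of index zero, then $\SH^*(W;\Q)\neq0$.
\end{lemma}

\begin{proof}
Every closed Reeb orbit has an iterate whose period is a multiple of $P$, so its mean index is zero. Fix a number $A$ which is not a period. For a sufficiently small nondegenerate perturbation of $\alpha$, all orbits of period less than $A$ have mean index less than $1$, and hence Conley--Zehnder index less than $n$. Over $\Q$, the positive $S^1$-equivariant symplectic homology below action $A$ is computed by a spectral sequence whose first page is generated by the good orbits of period less than $A$, graded by this index \cite{BO17,Gu17}. Letting $A\to\infty$, we get $\SH^{S^1,+}_{n+1}(W;\Q)=0$.

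If $\SH^*(W;\Q)$ vanished, then so would $\SH_*^{S^1}(W;\Q)$ by \cite{BO17}. The tautological exact sequence would then give
$$
\SH^{S^1,+}_{n+1}(W;\Q)\cong\bigoplus_{j\geq0}\Ho_{2n-2j}(W,\p W;\Q)\neq0,
$$
a contradiction.
\end{proof}

\subsection{Growth rate of the thimbles}\label{sec:growth}

\begin{theorem}\label{thm:loops}
Let $W$ be of Weinstein type with $n\geq2$, and let $\vartheta$ be the twist of a positive loop. Assume that $\cW(\hW)$ has a nonzero object over $\K$. Suppose either that $\K$ has characteristic zero, or that $c_1(W)=0$ and the loop has nonzero index. Then the conclusion of Theorem~\ref{thm:floer} holds over $\K$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:algebra} to $\cA=\Tw\cW(\hW,\ff)$, using $\Z_2$-gradings in the first case and $\Z$-gradings in the second.

\textbf{Step 1}: \emph{The Lagrangians.} The stop is a union of submanifolds of dimension at most $n-1$, so every Lagrangian avoids it after a small isotopy. Since the thimbles generate $\cA$, they also generate $\cW(\hW)$. Hence some thimble $L$ is nonzero in $\cW(\hW)$. Let $K_1,\dots,K_N$ be given by Lemma~\ref{lem:thimbles} for $\Lambda=\p_\infty L$, and let $K'$ be given by Lemma~\ref{lem:pushoff}. All the planes $\vartheta^m(L)$ have boundary $\Lambda$, so
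\begin{equation}\label{eq:homfloer}
v(m):=\sum_{i=1}^N\dim\HF^*(K_i,\vartheta^m(L))=\dim\Hom^*(G,\vartheta^m(L)).
\end{equation}

\textbf{Step 2}: \emph{The morphism.} Let $K'_s$, $0\leq s\leq1$, be an isotopy from $K'$ to $L$ avoiding $\ff$. For an integer $d\geq1$, the isotopy $\phi_H^{ds}(K'_s)$ runs from $K'$ to $\vartheta^d(L)$. The contact form evaluates on its velocity at infinity to
$$
d\cdot h_{ds}+(\gamma_{ds}^*\alpha)\big(\p_s\p_\infty K'_s\big).
$$
As $\gamma$ is periodic, the second term is bounded independently of $d$. So the isotopy is positive for large $d$, and we fix such a $d$.

Let $\Phi$ be the quasi-equivalence induced by $\vartheta^{-d}$, and put $T=\vartheta^d(L)$. Then $\Phi T\cong L\cong K'$. The continuation element in $\HF^0(T,K')$ therefore gives a morphism $t\colon T\to\Phi T$. In the graded case it has degree zero because $\vartheta$ is graded by means of the isotopy $\phi_H^s$.

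\textbf{Step 3}: \emph{The hypotheses.} By (W3), the cone of $t$ lies in the triangulated subcategory $\cD$ generated by finitely many linking disks $D_1,\dots,D_r$. By (W4) we may place them outside the support of $\vartheta$. Then $\Phi D_i\cong D_i[\mu]$, where $\mu=0$ in the $\Z_2$-graded case, and $\mu$ is $-d$ times the index in the $\Z$-graded case. This is (A1).

The functor to $\Tw\cW(\hW)$ annihilates $\cD$. It thus makes $t$ invertible and sends $T$ to an object isomorphic to $L\neq0$. This gives (A2). Condition (A3) is Lemma~\ref{lem:pushoff} with $L'=T$.

\textbf{Step 4}: \emph{Conclusion.} For each $0\leq i<d$, the equivalence induced by $\vartheta^i$ preserves $\cD$ and commutes with $\Phi$ on Lagrangians. So the image of $t$ under this equivalence is a morphism $\vartheta^i(T)\to\Phi(\vartheta^i(T))$ which also satisfies (A1)--(A3). By Theorem~\ref{thm:algebra} and \eqref{eq:homfloer}, the ratio $v(m)/|m|$ has positive lower limit on each residue class modulo $d$.
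\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floer}]
If $\SH^*(W;\Q)\neq0$, we apply (W5) and Theorem~\ref{thm:loops} over $\Q$. Otherwise $c_1(W)=0$ and $\SH^*(W;\K)\neq0$. The index is then nonzero by Lemma~\ref{lem:indexzero}, and we apply (W5) and Theorem~\ref{thm:loops} over $\K$.
\end{proof}

\subsection{Volume growth}\label{sec:volume}

Since the $K_i$ are planes, we can pass from Floer cohomology to volume by the argument of Frauenfelder--Schlenk \cite{FS05}, in the form used in \cite{KKL18}.

\begin{proposition}\label{prop:volume}
Let $K$ and $L$ be planes, and let $C\subset\hW$ be a compact set whose interior contains $K\cap L$. There is a constant $c>0$ such that
$$
\vol(\psi(L\cap C))\geq c\dim\HF^*(K,\psi(L))
$$
for every exact symplectomorphism $\psi$ supported in $C$.
\end{proposition}

\begin{proof}
Identify $K$ with $\R^n$. Choose an open ball $B\subset K$ containing $K\cap C$, and a compactly supported function $\chi$ on $K$ which equals $1$ on $B$. Work in a Weinstein neighborhood of $K$. For $p$ in a small open ball $B'\subset\R^n$ about the origin, let $K^p$ be the graph of the differential of $q\mapsto\chi(q)\langle p,q\rangle$. It is the image of $K$ under a compactly supported Hamiltonian isotopy, and over $B$ it equals $B\times\{p\}$.

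Take $B'$ so small that each $K^p$ avoids $L\setminus C$ and that the part of $K^p$ over $K\setminus B$ avoids $C$. This choice does not involve $\psi$, and it ensures that
$$
K^p\cap\psi(L)=(B\times\{p\})\cap\psi(L\cap C).
$$
Let $\pi\colon B\times B'\to B'$ be the projection. By Sard's theorem, $K^p$ is transverse to $\psi(L)$ for almost every $p$. The invariance of Floer cohomology and the area formula give
$$
\vol(B')\cdot\dim\HF^*(K,\psi(L))\leq\int_{B'}|K^p\cap\psi(L)|\,dp\leq\sup\|d\pi\|^n\cdot\vol(\psi(L\cap C)).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Case 1.} $n\geq2$. Take $K_i$ and $L$ from Theorem~\ref{thm:floer}, and enlarge $C$ so that its interior contains every $K_i\cap L$. Let $\Delta\subset L\cong\R^n$ be a cube which contains $L\cap C$ and has interior points outside $C$. If $\psi\in[\vartheta^m]$, then $\psi(L)$ and $\vartheta^m(L)$ differ by a compactly supported Hamiltonian isotopy. Summing Proposition~\ref{prop:volume} over $i$, we find $c'>0$ such that
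$$
\vol(\psi(\Delta))\geq c'\sum_{i=1}^N\dim\HF^*(K_i,\vartheta^m(L))
$$
for all $m$ and all $\psi\in[\vartheta^m]$ supported in $C$. This proves \eqref{eq:main} for large $|m|$. For the remaining finitely many $m$ we use $\vol(\psi(\Delta))\geq\vol(\Delta\setminus C)>0$.

\textbf{Case 2.} $n=1$. The surface $W$ is not a disk, since its symplectic cohomology is nonzero. The map $\vartheta$ is a product of nonzero powers of the Dehn twists along the boundary circles, all of the same sign. Enlarge $W$ inside $\hW$ so that its interior contains $C$ and the support of $\vartheta$. For an arc $\Delta\subset W$ with endpoints on $\p W$, the arcs $\psi(\Delta)$ and $\vartheta^m(\Delta)$ are homotopic in $W$ relative to their endpoints.

If $W$ is an annulus, let $\Delta$ join the two boundary circles. Then $\vartheta^m(\Delta)$ winds at least $2|m|$ times relative to $\Delta$. Otherwise $\pi_1(W)$ is free and nonabelian. Let $\Delta$ be an embedded arc which is not boundary parallel and has both endpoints on one boundary circle $\beta$. Closing it up along $\beta$ gives an element $g\in\pi_1(W)$ which does not commute with $\beta$. The arc $\vartheta^m(\Delta)$ represents $\beta^{dm}g\beta^{-dm}$ for a fixed $d\neq0$, and the word length of this element is at least $2|m|$ minus a constant. In both situations \eqref{eq:main} follows, since on a compact manifold the word length of a loop is bounded by an affine function of its length.

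Finally, suppose that $[\varphi^j]=[\vartheta^k]$ with $j\geq1$ and $k\neq0$, and let $C$ contain the support of $\varphi$. Then $\vol(\varphi^{jm}(\Delta))\geq c|k|m$ for $m\geq0$. The maps $\varphi,\dots,\varphi^{j-1}$ change volumes by bounded factors. Hence $\liminf_{m\to\infty}\vol(\varphi^m(\Delta))/m>0$, and $s_n(\varphi)\geq1$.
\end{proof}

If $\SH^*(W;\Q)\neq0$, this proof applies unchanged to the twist of any positive loop, with Theorem~\ref{thm:loops} in place of Theorem~\ref{thm:floer}.

\begin{proof}[Proof of Theorem~\ref{thm:milnor}]
A Brieskorn polynomial with all $a_j\geq2$ is weighted homogeneous and has an isolated critical point at the origin, so it suffices to prove the second statement. The Milnor fiber $W$, taken with the contact form whose Reeb flow is the weighted circle action, is Liouville homotopic to a Stein domain, and it contains a Lagrangian vanishing sphere $S$; see \cite[Section~4c]{Se00} and \cite[Section~2]{Ke15}.

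For $n\geq2$ the sphere $S$ is exact and spin, and $\HW^*(S,S)\cong\Ho^*(S^n;\Q)\neq0$. So $\cW(\hW)$ has a nonzero object over $\Q$. For $n=1$ the first Betti number of $W$ is the Milnor number, which is positive, so $W$ is not a disk. These are the properties used in the proof of Theorem~\ref{thm:main}. Hence $s_n(\varphi)\geq1$ for all $\varphi\in[\vartheta^k]$.

It remains to show that $s_n(\vartheta^k)\leq1$. Choose a metric on $\p W$ which is invariant under the Reeb flow, and use the product metric on the collar. By \eqref{eq:model}, the differential of $\vartheta^m$ on the collar is an isometry composed with
$$
\id+m\,h''(r)\,R_\alpha\otimes dr,
$$
where $R_\alpha$ is the Reeb field. The second summand has rank at most one, so the $n$-th exterior power of this map is affine in $m$. Thus $\vol(\vartheta^m(\Delta))=O(|m|)$ for every $n$-cube $\Delta$, which completes the proof.
\end{proof}

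\begin{remark}\label{rem:smooth}
Suppose that $a_j=1$ for some $j$. The fibered twist is defined on a domain of the form $\{f=\epsilon\rho(|\mathbf z|)\}\cap B^{2n+2}$, where $\rho$ is a cutoff function vanishing near $1$; see \cite[Section~4.1]{KK23}. Since $f$ has no critical point, these domains form a smooth family up to $\epsilon=0$, constant near the boundary. By Moser's argument we may take $\epsilon=0$. The Reeb flow then extends to a Hamiltonian circle action on the whole domain. Using its Hamiltonian as $H$ in Section~\ref{sec:twists} gives $[\vartheta]=[\id]$. So the minimum in Theorem~\ref{thm:milnor} is zero in this case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL22} H.~Bae and S.~Lee. A comparison of categorical and topological entropies on Weinstein manifolds. arXiv:2208.14597.

\bibitem{BC21} S.~Bai and L.~C\^ot\'e. On the Rouquier dimension of wrapped Fukaya categories and a conjecture of Orlov. arXiv:2110.10663.

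\bibitem{BO17} F.~Bourgeois and A.~Oancea. $S^1$-equivariant symplectic homology and linearized contact homology. {\em Int. Math. Res. Not. IMRN}, (13):3849--3937, 2017.

\bibitem{CDGG24} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini, and R.~Golovko. Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors. {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 57(1):1--85, 2024.

\bibitem{CE12} K.~Cieliebak and Y.~Eliashberg. {\em From Stein to Weinstein and back}. American Mathematical Society, Providence, RI, 2012.

\bibitem{CK21} L.~C\^ot\'e and Y.~B. Kartal. Categorical action filtrations via localization and the growth as a symplectic invariant. arXiv:2108.05938.

\bibitem{CB15} W.~Crawley-Boevey. Decomposition of pointwise finite-dimensional persistence modules. {\em J. Algebra Appl.}, 14(5):1550066, 2015.

\bibitem{FS05} U.~Frauenfelder and F.~Schlenk. Volume growth in the component of the Dehn--Seidel twist. {\em Geom. Funct. Anal.}, 15(4):809--838, 2005.

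\bibitem{Ga13} S.~Ganatra. Symplectic cohomology and duality for the wrapped Fukaya category. arXiv:1304.7312.

\bibitem{Ga21} S.~Ganatra. Categorical non-properness in wrapped Floer theory. arXiv:2104.06516.

\bibitem{GPS20} S.~Ganatra, J.~Pardon, and V.~Shende. Covariantly functorial wrapped Floer theory on Liouville sectors. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 131:73--200, 2020.

\bibitem{GPS24} S.~Ganatra, J.~Pardon, and V.~Shende. Sectorial descent for wrapped Fukaya categories. {\em J. Amer. Math. Soc.}, 37(2):499--635, 2024.

\bibitem{GP17} E.~Giroux and J.~Pardon. Existence of Lefschetz fibrations on Stein and Weinstein domains. {\em Geom. Topol.}, 21(2):963--997, 2017.

\bibitem{Gu17} J.~Gutt. The positive equivariant symplectic homology as an invariant for some contact manifolds. {\em J. Symplectic Geom.}, 15(4):1019--1069, 2017.

\bibitem{Ka20} Y.~B. Kartal. Iterations of symplectomorphisms and $p$-adic analytic actions on the Fukaya category. arXiv:2008.08566.

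\bibitem{Ke15} A.~Keating. Lagrangian tori in four-dimensional Milnor fibres. {\em Geom. Funct. Anal.}, 25(6):1822--1901, 2015.

\bibitem{KK23} J.~Kim and M.~Kwon. Volume growth via real Lagrangians in Milnor fibers of Brieskorn polynomials. arXiv preprint, 2023.

\bibitem{KK26} J.~Kim and M.~Kwon. Floer-theoretic entropy of exact symplectomorphisms. arXiv:2608.21780.

\bibitem{KKL18} J.~Kim, M.~Kwon, and J.~Lee. Volume growth in the component of fibered twists. {\em Commun. Contemp. Math.}, 20(8):1850014, 2018.

\bibitem{Ri13} A.~F. Ritter. Topological quantum field theory structure on symplectic cohomology. {\em J. Topol.}, 6(2):391--489, 2013.

\bibitem{Ro08} R.~Rouquier. Dimensions of triangulated categories. {\em J. K-Theory}, 1(2):193--256, 2008.

\bibitem{Se00} P.~Seidel. Graded Lagrangian submanifolds. {\em Bull. Soc. Math. France}, 128(1):103--149, 2000.

\bibitem{Se08} P.~Seidel. {\em Fukaya categories and Picard--Lefschetz theory}. European Mathematical Society, Z\"urich, 2008.

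\end{thebibliography}

\end{document}
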